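# Henselian denominators: a short proof of the Kuhlmann–Novacoski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhlmann and Novacoski, building on work of Roquette and van den Dries, proved that the valuation ring of a finite extension inside the absolute inertia field is generated by henselian elements. We give a short proof from the definition of the inertia group. The idea is to choose a common denominator that is itself henselian. The proof works over every integrally closed local domain and uses two generators for each finite subset instead of three. A separate argument shows that one generator suffices over a valuation ring.

## 1. Statement and background

Let $A$ be an integrally closed local domain with maximal ideal $\mathfrak m_A$, residue field $k$ and fraction field $L$. Let $I$ be its integral closure in $L^{\rm sep}$, and fix a maximal ideal $\mathfrak M$ of $I$. All congruences are modulo $\mathfrak M$. The *inertia group* is
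$$T=\{\rho\in\operatorname{Gal}(L^{\rm sep}/L):\ \rho x\equiv x\text{ for all }x\in I\},$$
and its fixed field is the *absolute inertia field*. Let $F$ be a finite extension of $L$ inside that field, and put
$$C=I\cap F,\qquad \mathfrak m=\mathfrak M\cap C,\qquad B=C_{\mathfrak m}.$$
If $A$ is a valuation ring, then $I_{\mathfrak M}$ is the ring of a valuation $v$ of $L^{\rm sep}$, and $A=\mathcal O_L$ and $B=\mathcal O_F$ are the rings of its restrictions [B, VI, §8.6, Prop. 6].

An element $b\in B$ is *henselian* if there is $g\in A[X]$, not necessarily monic, with $g(b)=0$ and $g'(b)\in B^\times$.

**Theorem 1.** *There is $\eta\in C$ with the following properties.*

**(a)** *$F=L(\eta)$, the minimal polynomial $h$ of $\eta$ lies in $A[X]$, and $\eta,h'(\eta)\in B^\times$.*

**(b)** *For every finite set $Z\subseteq B$ there is $t\in A[\eta]\cap B^\times$ such that $tZ\subseteq A[\eta]$ and both $t$ and $1/t$ are henselian.*

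*Consequently $B=A[\eta]_{\mathfrak n}$, where $\mathfrak n=\mathfrak M\cap A[\eta]$, and every finite subset of $B$ lies in $A[\eta,s]$ for a henselian element $s$. In particular, $B$ is generated as an $A$-algebra by henselian elements.*

### Previous results

The main theorem of Kuhlmann and Novacoski [KN] says that $\mathcal O_F$ is generated over $\mathcal O_L$ by henselian elements. In the numbering of the arXiv version, it has three parts.

- Theorem 1.2 is statement (a). Its valuation case is due to Kuhlmann.
- Theorem 1.3 says that $B=A[\eta]_{\mathfrak n}$, so that every finite subset of $B$ lies in some $A[\eta,1/u]$ with $u\in A[\eta]\cap B^\times$. Its valuation case is due to van den Dries.
- Theorem 1.4, due to Roquette, assumes that $A$ is a valuation ring. It says that each $b\in B$ lies in $A[\eta,r,s]$ for some henselian $r,s$.

The description of $B$ as a localization also follows from the theory of étale algebras [R], as in [KK, §5]. That route uses the local structure theorem, whose main tool is Zariski's Main Theorem; see [C] for a recent account. Later work characterizes essential finite generation of extensions of valuation rings [D] and constructs generators from key polynomials [N]. For generation by henselian elements, the simplest earlier proof I know is the one in [KN].

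### What is new

Section 2 proves all three parts together. It removes the valuation hypothesis from the third part and saves one generator. Its only inputs are basic Galois theory, elementary facts about integral extensions, and the Chinese remainder theorem.

Roquette modifies the given element $b$, which need not be integral over $A$. He therefore needs an approximation depending on the values of $b$ at all the other extensions of the valuation. He also needs a criterion for nonintegral elements to be henselian [KN, Lemma 3.3(ii)], proved by normalizing polynomials over a valuation ring. We modify a *denominator* of $b$ instead. It is integral, so the argument that makes $\eta$ henselian applies to it unchanged, and both of those steps disappear.

We also do without the henselizations, the conjugacy theorem and the results of ramification theory used in [KN, Lemma 3.2]. Even the separability of the residue extension is not needed as an input.

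Several ingredients are old. The Chinese remainder choice of $\eta$, the classical inclusion (1) below, and the reciprocal polynomial appear in the arguments of Kuhlmann, van den Dries and Roquette, respectively, as presented in [KN]. Step 1 is a classical norm argument for rings of invariants; for finite groups, compare [B, V, §2.2] and [G].

Sections 3 and 4 are supplements and are not used in the proof of Theorem 1. Section 3 reduces the number of generators to one over valuation rings, a result I have not found in the literature. Section 4 gives short proofs of the finite generation results of [KN].

## 2. Proof of Theorem 1

Let $\Sigma$ be the set of the $n=[F:L]$ embeddings of $F$ in $L^{\rm sep}$ over $L$, with $1$ denoting the inclusion. For $x,y\in C$, consider
$$h_y(X)=\prod_{\sigma\in\Sigma}(X-\sigma y)
\qquad\text{and}\qquad
\sum_{\sigma\in\Sigma}\sigma x\prod_{\tau\ne\sigma}(X-\tau y).$$
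Their coefficients are Galois invariant and integral over $A$, so they lie in $A$. The value of the second polynomial at $y$ is $x\,h_y'(y)$. Hence
$$h_y'(y)\,C\subseteq A[y]\qquad\text{for all }y\in C. \tag{1}$$

**Step 1. If $\sigma\in\Sigma$ and $\sigma x\equiv x$ for all $x\in C$, then $\sigma=1$.**

Extend $\sigma$ to $L^{\rm sep}$ and put $H=\operatorname{Gal}(L^{\rm sep}/F)$. Given $x_1,\dots,x_r\in I$, let $p=\sum_i x_iY^i$, and form the product over its finite $H$-orbit:
$$P=\prod_{q\in Hp}(X-q)\in C[X,Y].$$
By hypothesis $\sigma P\equiv P$. Substituting $X=p$ gives $\prod_q(p-\sigma q)\equiv0$. Since $(I/\mathfrak M)[Y]$ is a domain, some $\rho\in\sigma H$ satisfies $\rho x_i\equiv x_i$ for all $i$.

These are closed conditions on $\rho$, and $\sigma H$ is compact. So some $\rho\in\sigma H$ satisfies them for all $x\in I$ at once. This $\rho$ lies in $T$ and therefore fixes $F$. Thus $\sigma|_F=\rho|_F=1$.

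**Step 2. There is $\eta\in C$ such that every $t\in\eta(1+\mathfrak m)$ has property (a), and $1/t$ is henselian.**

Every element of $C/\mathfrak m$ has degree at most $n$ over $k$. By the primitive element theorem, the separable closure of $k$ in $C/\mathfrak m$ is therefore $k(\theta)$ for some $\theta\neq0$. The ideals
$$\mathfrak m_\sigma=\{x\in C:\sigma x\equiv0\}\qquad(\sigma\in\Sigma)$$
are maximal, because $I$ is integral over $\sigma C$. By the Chinese remainder theorem, choose $\eta\in C$ that has residue $\theta$ modulo $\mathfrak m$ and lies in every $\mathfrak m_\sigma\ne\mathfrak m$. Every $t\in\eta(1+\mathfrak m)$ has these two properties as well.

For such $t$ and for $\sigma\ne1$, we have $\sigma t\not\equiv t$:

- If $\mathfrak m_\sigma\ne\mathfrak m$, then $\sigma t\equiv0\not\equiv t$.
- If $\mathfrak m_\sigma=\mathfrak m$, then $\sigma$ induces a $k$-embedding $C/\mathfrak m\to I/\mathfrak M$, which by Step 1 is not the inclusion. Since $C/\mathfrak m$ is purely inseparable over $k(\theta)$, this embedding moves $\theta$, the residue of $t$.

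It follows that $F=L(t)$, that $h_t$ is the minimal polynomial of $t$, and that $t$ and
$$h_t'(t)=\prod_{\sigma\ne1}(t-\sigma t)$$
are units of $B$. Moreover, $1/t$ is a root of $g(X)=X^nh_t(1/X)\in A[X]$, and $g'(1/t)=-t^{2-n}h_t'(t)$ is a unit. This proves Step 2. Taking $t=\eta$ gives (a), with $h=h_\eta$.

**Step 3. The set $\eta(1+\mathfrak m)$ contains a common denominator for $Z$.**

Choose $d\in C\setminus\mathfrak m$ with $dZ\subseteq C$. Since $C/\mathfrak m$ is a field, there is $e\in C$ with $e\,d\,h'(\eta)\equiv1$. Put
$$t=\eta\,e\,d\,h'(\eta). \tag{2}$$
Then $t\in\eta(1+\mathfrak m)$, so $t$ and $1/t$ are henselian units by Step 2. The element $t$ and all elements of $tZ$ lie in $h'(\eta)C$, which is contained in $A[\eta]$ by (1). This proves (b).

The remaining assertions follow from $Z\subseteq t^{-1}A[\eta]$ and $t\in A[\eta]\setminus\mathfrak n$, with $s=1/t$. ∎

**Remark.** This also gives Theorems 1.3 and 1.4 of [KN] for *any* element $y\in B$ with property (a). Such a $y$ lies in $C$. By (1), the unit $u=d\,h_y'(y)$ of $B$ lies in $A[y]$ and satisfies $uZ\subseteq A[y]$. Also, $Z\subseteq A[\eta,s]\subseteq A[y,\eta,s]$, with $\eta$ and $s$ henselian.

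## 3. One generator

**Theorem 2.**

**(a)** *If $B$ is a finitely generated $A$-algebra, then $B=A[s]$ for a single henselian element $s$.*

**(b)** *If $A$ is a valuation ring, then every finite set $Z\subseteq B$ lies in $A[s]$ for a single henselian element $s$.*

*Proof.* Let $t\in\eta(1+\mathfrak m)$ and $s=1/t$. Dividing $h_t(t)=0$ by $t^{n-1}$ shows that $t\in A[s]$. Since $C[s]$ is integral over $A[s]$, an element of $A[s]$ that is invertible in $C[s]$ is invertible in $A[s]$. So (1) gives
$$h_t'(t)\in C[s]^\times\quad\Longrightarrow\quad A[s]=C[s]. \tag{3}$$

(a) Take $t$ from (2), for a finite generating set $Z$. Then $C[s]=B$, and (3) applies.

(b) Write $u$ for the element (2), and put $\gamma_\sigma=v(\sigma u)\geq0$. Since $h'(\eta)$ divides $u$ in $C$,
$$v(\sigma\eta-\tau\eta)\le\gamma_\sigma\qquad(\sigma\ne\tau). \tag{4}$$
Consider $t=u(1+c\eta)$ with $c\in\mathfrak m_A$. Then $t\in\eta(1+\mathfrak m)$, $tZ\subseteq C$ and $v(\sigma t)=\gamma_\sigma$. We will choose $c$ and a positive integer $N$ such that
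$$v(\sigma t-\tau t)\le N\gamma_\sigma\qquad(\sigma\ne\tau). \tag{5}$$

Since $t\in\eta(1+\mathfrak m)$, the choice of $\eta$ gives $\rho t\equiv\rho\eta$ for all $\rho\in\Sigma$. So (4) implies (5) whenever $\gamma_\sigma=0$. If all $\gamma_\sigma$ vanish, take $c=0$.

Otherwise choose $\pi\in\mathfrak m_A$ whose value is a positive integer multiple of the least positive $\gamma_\sigma$. This is possible because $vL^{\rm sep}/vL$ is a torsion group. For each pair $\sigma\ne\tau$, write
$$\sigma t-\tau t=a+cb,\qquad a=\sigma u-\tau u,\quad b=\sigma(u\eta)-\tau(u\eta).$$
The identity $b-a\,\tau\eta=\sigma u\,(\sigma\eta-\tau\eta)$ and (4) give $\min(va,vb)\le2\gamma_\sigma$. In particular $a$ and $b$ are not both zero, so $v(\pi^jb)=va$ for at most one $j$. Take $c=\pi^j$, with $j\geq1$ avoiding these finitely many exceptions. Then
$$v(a+cb)=\min\bigl(va,v(cb)\bigr)\le2\gamma_\sigma+j\,v\pi.$$
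By the choice of $\pi$, this gives (5) for all $\sigma$ with $\gamma_\sigma>0$ once $N$ is large.

By (5), every conjugate of $t^{N(n-1)}/h_t'(t)$ has nonnegative value. Its characteristic polynomial therefore lies in $A[X]$, so the element lies in $C$. Thus $h_t'(t)$ is invertible in $C[s]$, and (3) gives $Z\subseteq C[s]=A[s]$. ∎

## 4. Finite generation over valuation rings

We now recover Theorems 1.5–1.7 of [KN]. The applications of [KN] to local uniformization are not treated here.

**Proposition 3** ([KN, Theorem 1.5]). *There is a finite extension $F/L$ inside the absolute inertia field for which $\mathcal O_F$ is not a finitely generated $\mathcal O_L$-algebra.*

The proof in [KN] uses an existence theorem for certain nonhenselian fields and an analysis of prime ideals. An explicit quadratic example avoids both.

*Proof.* Let $K$ be any field and let $F=K(z_1,z_2,\dots)$ be a rational function field. Order $\bigoplus_{i\ge1}\mathbb Z\delta_i$ by the sign of the last nonzero coefficient. Let $v$ be the monomial valuation that is trivial on $K$ and has $vz_i=\delta_i$. The formula
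$$\sigma z_i=z_i+1-2z_1$$
defines an automorphism of $F/K$ of order two, since $\sigma(1-2z_1)=-(1-2z_1)$. Let $L$ be its fixed field, and extend $v$ to $L^{\rm sep}$.

The element $z_1$ is a root of $X^2-X+z_1(1-z_1)\in\mathcal O_L[X]$, and $v(\sigma z_1-z_1)=0$. So no element of $T$ restricts to $\sigma$, and $T$ fixes $F$.

The valuation $w=v\circ\sigma$ is nonnegative on $\mathcal O_L$. Given nonzero $b_1,\dots,b_r\in\mathcal O_F$, choose $m$ such that all $wb_j$ lie in $\mathbb Z\delta_1+\dots+\mathbb Z\delta_m$. Then $w>-\delta_{m+1}$ on $\mathcal O_L[b_1,\dots,b_r]$. But $1/\sigma z_{m+1}$ lies in $\mathcal O_F$ and has $w$-value $-\delta_{m+1}$. ∎

**Proposition 4** ([KN, Theorems 1.6 and 1.7]). *Let $A$ be a valuation ring and let $\eta$ have property (a) of Theorem 1. Put $R=A[\eta]$ and $\mathfrak n=\mathfrak M\cap R$. Let $\mathcal S$ be the set of primes of $R$ not contained in $\mathfrak n$. The following are equivalent:*

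- *(i) $B$ is a finitely generated $A$-algebra.*
- *(ii) $B=R[1/u]$ for some $u\in R\setminus\mathfrak n$.*
- *(iii) $B=A[\eta,r,s]$ for some henselian $r,s$.*
- *(iv) Some $u\in R\setminus\mathfrak n$ lies in every member of $\mathcal S$.*
- *(v) No chain in $\mathcal S$ has its intersection contained in $\mathfrak n$.*

*These conditions hold if the primes of $A$ are well-ordered by inclusion.*

*Proof.* The remark in Section 2 shows that (i) implies (ii) and (iii). The converses are trivial. For the rest we follow [KN].

For $u\in R\setminus\mathfrak n$, the equality $R[1/u]=R_{\mathfrak n}$ says that every element of $R\setminus\mathfrak n$ is invertible in $R[1/u]$. Equivalently, every prime avoiding $u$ is contained in $\mathfrak n$. Since $B=R_{\mathfrak n}$, conditions (ii) and (iv) are equivalent. Clearly (iv) implies (v).

Assume (v). The localizations of $C$ at its maximal ideals are the finitely many valuation rings of $F$ extending $A$ [B, VI, §§8.3, 8.6]. Thus $\operatorname{Spec}C$ is a finite union of chains. By lying over, so is $\operatorname{Spec}R$, and hence so is $\mathcal S$. For each of the chains covering $\mathcal S$, choose an element of its intersection outside $\mathfrak n$. The product of these elements satisfies (iv).

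Finally, by incomparability, contraction to $A$ is strictly increasing on any chain of primes of $R$. If $\operatorname{Spec}A$ is well-ordered, every nonempty chain in $\mathcal S$ therefore has a least member, and (v) holds. ∎
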